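\documentclass[11pt, a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amssymb, amsmath, amsthm}
\usepackage{geometry}
\usepackage[colorlinks=true, allcolors=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem*{defn*}{Definition}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\st}{\mathrm{st}}
\newcommand{\dv}{\operatorname{\underline{dim}}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gl}{GL}
\DeclareMathOperator{\Gr}{Gr}

\title{Derivations of Chow--Hall Algebras and Chow--Betti Numbers of Quiver Moduli}
\author{Claude}
\date{Autonomous unpublished manuscript}

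\begin{document}

\maketitle

\begin{abstract}
By a theorem of Franzen and Reineke, the quantized Donaldson--Thomas invariants of a symmetric quiver are the Chow--Betti numbers of its moduli spaces of stable representations. We give a short proof, valid for every stability and over every algebraically closed field. Efimov's freeness theorem, on which the original proof rests, is not assumed. We obtain it by differentiating a minimal relation, using explicit derivations of the shuffle algebra with values in rational functions. A single excision sequence then identifies the space of generators with the equivariant Chow ring of the stable locus.
\end{abstract}

\section{Introduction}

The quantized Donaldson--Thomas invariants of a symmetric quiver are the exponents in a product expansion of the Poincar\'e series of its Cohomological Hall algebra, or CoHa \cite{KS}. Efimov \cite{Ef} proved that this algebra is free super-commutative, so that the invariants count generators. Franzen and Reineke \cite[Thm.\ 9.2]{FR}, working with the Chow-theoretic version of the algebra (the ChowHa), showed that the invariants are the dimensions of the rational Chow groups of moduli spaces of stable representations. Other interpretations are surveyed in \cite{Re24}.

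The proof in \cite{FR} descends from the space of all representations to the semi-stable locus and from there to the stable locus. It uses a Hall algebra structure and a K\"unneth formula for the semi-stable loci, and it quotes Efimov's theorem, which carries most of the weight. Several proofs of the latter are known. Efimov splits off the translation invariant polynomials, proves a non-zero-divisor lemma for quotients of multiple tensor products, and compares leading terms in a localization. Davison and Meinhardt \cite{DaMe} treat quivers with potential by means of mixed Hodge modules and a perverse filtration. Dotsenko and Mozgovoy \cite{DoMo} identify the dual of the CoHa with the enveloping algebra of a vertex Lie algebra. Jindal, Kaubrys and Latyntsev \cite{JKL} recover this from a Milnor--Moore theorem for vertex bialgebras.

In this note we prove the theorem of Franzen and Reineke (Theorem \ref{t:main}) without any of these tools. The main point is that a homogeneous linear form on the indecomposables of the ChowHa extends, by a one-line formula, to a derivation (Lemma \ref{l:leibniz}). Its values are rational functions rather than polynomials. This does no harm, because we only use it to differentiate a relation among the generators, which yields a smaller relation. Freeness follows (Theorem \ref{t:free}). On the geometric side, we remove all non-stable representations at once, and find that the indecomposables form the equivariant Chow ring of the stable locus (Theorem \ref{t:taut}). Besides the existence of the moduli spaces, we quote only the general properties of Chow groups listed in Section \ref{s:reminder}.

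Several ingredients are borrowed. The shuffle formula is from \cite{KS}, and the monomial basis is that of \cite{Ef}. Division by the shuffle kernel, which enters our derivations, is Davison's localized coproduct \cite{Da}, and the computation in Lemma \ref{l:leibniz} expresses its multiplicativity. Its expansions underlie the vertex bialgebras of \cite{DoMo,JKL}, and our derivations play the role of multiplication by primitive elements there. Lowering a minimal relation is the classical idea behind Hopf's structure theorem, see \cite{MM}. The excision argument is the one which \cite[Sect.\ 8]{FR} applies to the semi-stable locus. Our contribution is the shortcut: with rational functions as values, the Leibniz rule alone suffices, and no bialgebra axioms, structure theorems or non-zero-divisor statements are needed. The results of \cite{FR} on the cycle map and on the tensor product decomposition for arbitrary quivers are neither used nor reproved.

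Sections \ref{s:reminder} and \ref{s:chowha} fix the notation and recall the ChowHa and the invariants. Freeness is proved in Section \ref{s:free}, and the stable locus is treated in Section \ref{s:taut}. The two results are combined in Section \ref{s:main}. Section \ref{s:example} contains an example.

\section{A Reminder on Quiver Moduli and Chow Groups}\label{s:reminder}

Let $Q$ be a finite quiver with vertex set $Q_0$ and with $a_{i,j}$ arrows from $i$ to $j$. Throughout, $Q$ is \textbf{symmetric}, i.e.\ $a_{i,j}=a_{j,i}$. Let $\Gamma=\Z_{\geq0}^{Q_0}$, and for $d,e\in\Gamma$ put
$$
|d|=\sum_i d_i,\qquad \chi(d,e)=\sum_{i,j}(\delta_{i,j}-a_{i,j})\,d_ie_j.
$$
We work over an algebraically closed field $\Bbbk$ of any characteristic. The group $G_d=\prod_i\Gl_{d_i}$ acts on the space of representations $R_d=\bigoplus_{\alpha:i\to j}\Hom(\Bbbk^{d_i},\Bbbk^{d_j})$ through its quotient $PG_d$ by the scalars.

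Fix a stability condition, that is, a linear form $\theta:\Z^{Q_0}\to\Z$. The slope of $d\neq0$ is $\mu(d)=\theta(d)/|d|$. A point of $R_d$ is \textbf{stable} if the dimension vector of each of its proper non-zero subrepresentations has slope less than $\mu(d)$. The stable points form an open subset $R_d^{\st}$. It has a geometric quotient $R_d^{\st}\to M_d^{\st}$, which is a principal $PG_d$-bundle (see \cite{Ki} and \cite[Prop.\ 0.9]{MFK}). If non-empty, $M_d^{\st}$ is a smooth variety of dimension $\dim R_d-\dim PG_d=1-\chi(d,d)$.

All Chow groups have rational coefficients. Lower indices refer to dimension and upper indices to codimension. The equivariant Chow groups of a $G$-scheme $S$ are Chow groups of mixed quotients $S\times^GE$, for suitable open subsets $E$ of representations of $G$ \cite{EG}. We use their formal properties (proper push-forward, flat pull-back, Chern classes, homotopy invariance, excision), the projective bundle formula, and the following three facts.
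\begin{enumerate}
\item[(C1)] The ring $A^*_{G_d}(\mathrm{pt})$ consists of the invariants of $W_d=\prod_iS_{d_i}$ in $\Q[x_{i,r}\mid i\in Q_0,\ 1\le r\le d_i]$, the $x_{i,r}$ being the weights of the diagonal torus $T$ on $\Bbbk^{d_i}$. If $P\subseteq G_d$ is parabolic with Levi factor $L$, then $A^*_{G_d}(G_d/P)=A_L^*(\mathrm{pt})$. See \cite{EG}.
\item[(C2)] On a smooth projective $G_d$-variety with finitely many $T$-fixed points $z$, the integral of an equivariant class $\xi$ is $\sum_z\xi|_z/e_z$, where $e_z$ is the product of the tangent weights at $z$. See \cite{EGloc}.
\item[(C3)] If a linear algebraic group $G$ acts properly on a smooth variety $S$ with geometric quotient $S/G$, then $A_G^n(S)\cong A^n(S/G)$. See \cite[Thm.\ 3]{EG}.
\end{enumerate}

\section{The ChowHa and Its Donaldson--Thomas Invariants}\label{s:chowha}

By an \textbf{alphabet} we mean a finite set of variables $X=\bigsqcup_{i\in Q_0}X_i$. Its dimension vector is $\dv X=(|X_i|)_i$. For disjoint alphabets $X$ and $Y$, set
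$$
K(X,Y)=\prod_{i,j}\ \prod_{x\in X_i,\ y\in Y_j}(y-x)^{a_{i,j}-\delta_{i,j}}.
$$
In each argument, $K$ turns disjoint unions into products. It is homogeneous of degree $-\chi(\dv X,\dv Y)$, and the symmetry of $Q$ gives
\begin{equation}\label{e:swap}
K(Y,X)=(-1)^{\chi(\dv X,\dv Y)}K(X,Y).
\end{equation}

Let $\cF_d$ be the space of $W_d$-invariant rational functions over $\Q$ in the $x_{i,r}$, and let $\cA_d\subseteq\cF_d$ be the subspace of polynomials. Thus $\cA_d=A^*_{G_d}(R_d)$ by (C1). An element of $\cF_d$ can be evaluated on any alphabet of dimension vector $d$. For $f\in\cF_b$ and $g\in\cF_c$, define $f*g\in\cF_{b+c}$ by
\begin{equation}\label{e:shuffle}
(f*g)(X)=\sum_{\substack{X=X'\sqcup X''\\ \dv X'=b}}f(X')\,g(X'')\,K(X',X'').
\end{equation}
The multiplicativity of $K$ shows that $\cF=\bigoplus_d\cF_d$ is an associative algebra with unit $1\in\cF_0$. By \eqref{e:swap},
\begin{equation}\label{e:comm}
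f*g=(-1)^{\chi(b,c)}\,g*f.
\end{equation}

To explain the geometric meaning of the product, let $d=b+c$ and $\Gr=\prod_i\Gr(b_i,\Bbbk^{d_i})$. Let $Z_{b,c}\subseteq R_d\times\Gr$ consist of the pairs $(M,U)$ such that $U$ is a subrepresentation of $M$. The projection $\pi:Z_{b,c}\to R_d$ is proper. We include the proof of the following Chow version of \cite[Thm.\ 2]{KS}.

\begin{lem}\label{l:shuffle}
We have $A^*_{G_d}(Z_{b,c})=\cA_b\otimes\cA_c$ and $\pi_*(f\otimes g)=f*g$.
\end{lem}

\begin{proof}
Let $\cU_i$ and $\cQ_i$ be the tautological sub- and quotient bundles on $\Gr$. Then $Z_{b,c}$ is the kernel of the natural surjection from the trivial bundle $R_d\times\Gr$ onto $\cE=\bigoplus_{\alpha:i\to j}\Hom(\cU_i,\cQ_j)$. By (C1), we get $A^*_{G_d}(Z_{b,c})=A^*_{G_d}(\Gr)=\cA_b\otimes\cA_c$, where $f$ and $g$ are evaluated on the Chern roots of the $\cU_i$ and of the $\cQ_i$, respectively. Moreover $\pi_*(f\otimes g)=\int_{\Gr}fg\,c_{\mathrm{top}}(\cE)$. The $T$-fixed points of $\Gr$ are the tuples of coordinate subspaces, so they correspond to the decompositions in \eqref{e:shuffle}. At such a point, $\Hom(\cU_i,\cQ_j)$ has the weights $y-x$ with $x\in X'_i$ and $y\in X''_j$. Since the tangent bundle is $\bigoplus_i\Hom(\cU_i,\cQ_i)$, formula (C2) gives \eqref{e:shuffle}.
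\end{proof}

In particular, $\cA=\bigoplus_d\cA_d$ is a subalgebra of $\cF$. This is the \textbf{ChowHa} of $Q$. We give a homogeneous polynomial of degree $n$ in $\cA_d$ the bidegree $(d,\,2n+\chi(d,d))$. Bidegrees add under $*$. As $\cA_d$ is a polynomial ring in the elementary symmetric functions, the Poincar\'e series of $\cA$ is
$$
P(q,t)=\sum_{d,k}\dim\cA_{(d,k)}\,(-q^{1/2})^k\,t^d=\sum_{d}\frac{(-q^{1/2})^{\chi(d,d)}}{\prod_i\prod_{\nu=1}^{d_i}(1-q^\nu)}\,t^d.
$$

\begin{defn*}
The \textbf{quantized Donaldson--Thomas invariants} of $Q$ are the integers $\Omega_{d,k}$, with $d\neq0$ and $k\in\Z$, which vanish for $k\ll0$ when $d$ is fixed and satisfy
\begin{equation}\label{e:dt}
P(q,t)=\prod_{d\neq0}\ \prod_{k\in\Z}\ \prod_{n\geq0}\big(1-q^{n+k/2}t^d\big)^{(-1)^{k-1}\Omega_{d,k}}
\end{equation}
in $\Z((q^{1/2}))[[t_i\mid i\in Q_0]]$.
\end{defn*}

These numbers exist and are unique, by induction on $|d|$: the coefficient of $t^d$ in the product is $(1-q)^{-1}\sum_k\Omega_{d,k}(-q^{1/2})^k$ plus terms which come from smaller dimension vectors. They are the invariants $\Omega_{d,k}$ of \cite[Sects.\ 3 and 7]{FR}.

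\section{Derivations and Freeness}\label{s:free}

For $d\neq0$, consider the graded subspace of decomposable elements
$$
\cD_d=\sum_{\substack{b+c=d\\ b,c\neq0}}\cA_b*\cA_c\ \subseteq\ \cA_d.
$$
Choose a homogeneous basis $B_d$ of a graded complement of $\cD_d$ in $\cA_d$. We call its elements \textbf{odd} if $\chi(d,d)$ is odd. Fix a total order on $B=\bigsqcup_{d\ne0}B_d$ in which $B_e$ precedes $B_d$ whenever $|e|<|d|$. A \textbf{standard monomial} is a product $v_1*\dots*v_l$ with $l\geq0$ and $v_1\geq\dots\geq v_l$ in $B$, in which no odd element is repeated. The following is Efimov's freeness theorem. As in \cite{DoMo}, we keep the sign rule \eqref{e:comm} instead of twisting the product.

\begin{thm}\label{t:free}
The standard monomials form a basis of $\cA$.
\end{thm}

For the proof we construct derivations. Fix an alphabet $X$ of dimension vector $d\neq0$, and a linear form $\lambda:\cA_d\to\Q$ which vanishes on $\cD_d$ and in all degrees but one, say $n$. Let $Y$ be an alphabet disjoint from $X$. If $h\in\Q(Y)[[X]]$ is $W_d$-invariant, then its component of degree $n$ in $X$ lies in $\Q(Y)\otimes\cA_d$. We write $\lambda_X(h)\in\Q(Y)$ for the image of this component under $\mathrm{id}\otimes\lambda$. Each factor $y-x$ of $K(X,Y)$ is a unit of $\Q(Y)[[X]]$. So for $f\in\cA_{d+e}$ and $\dv Y=e$, we can define $\partial f\in\cF_e$ by
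$$
(\partial f)(Y)=\lambda_X\left(\frac{f(X\sqcup Y)}{K(X,Y)}\right).
$$
On $\cA_b$ with $b-d\notin\Gamma$, we put $\partial=0$. This defines a linear map $\partial:\cA\to\cF$ which agrees with $\lambda$ on $\cA_d$.

\begin{lem}\label{l:leibniz}
For $f\in\cA_b$ and $g\in\cA_c$, we have
$$
\partial(f*g)=\partial f*g+(-1)^{\chi(b,d)}f*\partial g.
$$
\end{lem}

\begin{proof}
If $b+c-d\notin\Gamma$, all terms vanish. Otherwise let $\dv Y=b+c-d$. For $X=X'\sqcup X''$ and $Y=Y'\sqcup Y''$, we have
$$
\frac{K(X'\sqcup Y',X''\sqcup Y'')}{K(X,Y)}=\frac{K(X',X'')\,K(X',Y'')\,K(Y',X'')\,K(Y',Y'')}{K(X',Y')\,K(X',Y'')\,K(X'',Y')\,K(X'',Y'')}.
$$
The second factors cancel, and the third factors cancel up to the sign \eqref{e:swap}. Therefore $(f*g)(X\sqcup Y)/K(X,Y)$ equals
$$
\sum_{Y=Y'\sqcup Y''}(-1)^{\chi(\dv Y',\,d'')}K(Y',Y'')\sum_{\substack{X=X'\sqcup X''\\ \dv X'=d'}}\frac{f(X'\sqcup Y')}{K(X',Y')}\,\frac{g(X''\sqcup Y'')}{K(X'',Y'')}\,K(X',X''),
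$$
where the outer sum runs over the decompositions for which $d'=b-\dv Y'$ and $d''=c-\dv Y''$ lie in $\Gamma$. Note that $d'+d''=d$.

The inner sum is the product \eqref{e:shuffle} of two invariant power series, in $X'$ and in $X''$, with coefficients in $\Q(Y)$. Since $K(X',X'')$ is homogeneous, this product can be computed degree by degree. It is thus a power series in $X$ whose homogeneous components lie in $\Q(Y)\otimes(\cA_{d'}*\cA_{d''})$. Hence $\lambda_X$ annihilates it unless $d''=0$ or $d'=0$. The terms with $d''=0$ have $X'=X$ and contribute $(\partial f*g)(Y)$. The terms with $d'=0$ have $X''=X$ and $\dv Y'=b$, and contribute $(-1)^{\chi(b,d)}(f*\partial g)(Y)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:free}]
Induction on $|d|$ shows that $B$ generates $\cA$. By \eqref{e:comm}, factors can be reordered up to sign and odd elements have square zero. So the standard monomials span $\cA$.

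Suppose that there is a non-trivial linear relation among the standard monomials in some $\cA_e$, and take $|e|$ minimal. Clearly $e\neq0$. Let $v$ be the largest element of $B$ occurring in the relation, say $v\in B_d$. The relation reads
$$
\sum_{m=0}^Nv^{*m}*u_m=0,
$$
where each $u_m$ is a linear combination of standard monomials in elements $w<v$. Here $N\geq1$, the combination $u_N$ is non-trivial, and $N=1$ if $v$ is odd.

Let $\lambda$ be the linear form on $\cA_d$ which sends $v$ to $1$ and vanishes on $\cD_d$ and on $B_d\setminus\{v\}$. It is zero outside the degree of $v$, so it defines a map $\partial$ as above, with $\partial v=1$. For $w<v$ we have $\partial w=0$. Indeed, either $w\in B_d$ and $\lambda(w)=0$, or $w\in B_b$ with $b\neq d$ and $|b|\leq|d|$, in which case $b-d\notin\Gamma$. Also $\partial$ vanishes on $\cA_0$. Lemma \ref{l:leibniz} now gives $\partial u_m=0$, and $\partial(v^{*m})=m\,v^{*(m-1)}$ for $1\le m\leq N$. Applying $\partial$ to the relation, we find
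$$
\sum_{m=1}^Nm\,v^{*(m-1)}*u_m=0.
$$
This is a non-trivial relation among the standard monomials in $\cA_{e-d}\subseteq\cF_{e-d}$, contrary to the minimality of $|e|$.
\end{proof}

\section{Tautological Presentation for the Stable Locus}\label{s:taut}

We show next that the decomposable elements are exactly the classes which vanish on the stable locus, whatever the stability.

\begin{thm}\label{t:taut}
For $d\neq0$, restriction induces an isomorphism $\cA_d/\cD_d\cong A^*_{G_d}(R_d^{\st})$ of graded vector spaces.
\end{thm}

\begin{proof}
Let $d=b+c$ with $b,c\neq0$. Since $\mu(d)$ is a weighted mean of $\mu(b)$ and $\mu(c)$, the conditions $\mu(b)\geq\mu(d)$ and $\mu(b)\geq\mu(c)$ are equivalent. The projections $\pi$ therefore give a proper surjective equivariant morphism
$$
\bigsqcup_{\mu(b)\geq\mu(c)}Z_{b,c}\longrightarrow R_d\setminus R_d^{\st}.
$$
Push-forward along a proper surjection is surjective on rational Chow groups. Indeed, given a subvariety $V$ of the target, choose a closed point in the fiber over the generic point of $V$. Its closure is generically finite over $V$, and so pushes forward to a positive multiple of $[V]$. Applied to the mixed quotients, this gives the same statement for equivariant Chow groups.

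By excision and Lemma \ref{l:shuffle}, the restriction $\cA_d\to A^*_{G_d}(R_d^{\st})$ is thus surjective with kernel
$$
\sum_{\mu(b)\geq\mu(c)}\cA_b*\cA_c.
$$
For every decomposition of $d$, at least one of the pairs $(b,c)$ and $(c,b)$ occurs in this sum. As $\cA_b*\cA_c=\cA_c*\cA_b$ by \eqref{e:comm}, the sum is $\cD_d$.
\end{proof}

\section{Chow--Betti Numbers of the Moduli Spaces}\label{s:main}

It remains to account for the scalars in $G_d$, which act trivially on $R_d$.

\begin{lem}\label{l:scalars}
For $d\neq0$ and $n\geq0$, we have $A^n_{G_d}(R_d^{\st})\cong\bigoplus_{j=0}^nA^j(M_d^{\st})$.
\end{lem}

\begin{proof}
We may assume $R_d^{\st}\neq\emptyset$. Let $g\in G_d$ act on $\Bbbk^{n+1}$ as the scalar $\det g=\prod_i\det g_i$, and put $S=R_d^{\st}\times(\Bbbk^{n+1}\setminus\{0\})$. The omitted zero section has codimension $n+1$, so $A^n_{G_d}(R_d^{\st})\cong A^n_{G_d}(S)$ by homotopy invariance and excision.

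The map $S\to M_d^{\st}\times\PP^n$ is a principal bundle for $PG_d\times\Gm$, and $G_d$ acts on $S$ through the homomorphism $G_d\to PG_d\times\Gm$, $g\mapsto([g],\det g)$. This homomorphism is finite and surjective, because a scalar $s$ has determinant $s^{|d|}$. Hence $G_d$ acts properly on $S$ with geometric quotient $M_d^{\st}\times\PP^n$. We conclude by (C3) and the projective bundle formula.
\end{proof}

\begin{thm}[{Franzen--Reineke \cite[Thm.\ 9.2]{FR}}]\label{t:main}
Let $Q$ be a symmetric quiver, $\theta$ any stability condition, and $d\neq0$. If $M_d^{\st}\neq\emptyset$ and $k\equiv\chi(d,d)\pmod 2$, then
$$
\Omega_{d,k}=\dim A_{1-\frac12(k+\chi(d,d))}(M_d^{\st}).
$$
In all other cases $\Omega_{d,k}=0$. In particular, $\Omega_{d,k}$ vanishes unless $\chi(d,d)\leq k\leq2-\chi(d,d)$.
\end{thm}

\begin{proof}
By Theorem \ref{t:free}, the series $P(q,t)$ is a product with one factor for each element of $B$. An element of bidegree $(d,k)$ contributes $1-q^{k/2}t^d$ if it is odd, that is, if $k$ is odd. Otherwise it contributes $(1-q^{k/2}t^d)^{-1}$.

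Put $\beta_{d,j}=\dim A^j(M_d^{\st})$, which is zero if $M_d^{\st}$ is empty. By Theorem \ref{t:taut} and Lemma \ref{l:scalars}, these numbers are finite, and $B_d$ contains exactly $\beta_{d,0}+\dots+\beta_{d,r}$ polynomials of degree $r$. Writing $r=j+n$, we obtain
$$
P(q,t)=\prod_{d\neq0}\ \prod_{j\geq0}\ \prod_{n\geq0}\big(1-q^{\,n+j+\chi(d,d)/2}\,t^d\big)^{(-1)^{\chi(d,d)-1}\beta_{d,j}}.
$$
The exponents in \eqref{e:dt} are unique. So $\Omega_{d,k}=\beta_{d,j}$ if $k=2j+\chi(d,d)$ with $j\geq0$, and $\Omega_{d,k}=0$ for all other $k$. Finally, a non-empty $M_d^{\st}$ has dimension $1-\chi(d,d)$. Codimension $j$ therefore means dimension $1-\frac12(k+\chi(d,d))$, and $\beta_{d,j}=0$ for $j>1-\chi(d,d)$.
\end{proof}

\section{An Example}\label{s:example}

Let $Q$ have one vertex and $m\geq0$ loops, so that $K(X,Y)=\prod(y-x)^{m-1}$. We may take $B_1=\{1,x,x^2,\dots\}$. If $\lambda$ is the constant term on $\cA_1=\Q[x]$, the associated derivation is
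$$
(\partial f)(y_1,\dots,y_e)=\frac{f(0,y_1,\dots,y_e)}{(y_1\cdots y_e)^{m-1}}.
$$
For $f,g\in\cA_1$, we have
$$
(f*g)(x,y)=\big(f(x)g(y)+(-1)^{m-1}f(y)g(x)\big)(y-x)^{m-1},
$$
and so $\partial(f*g)=f(0)\,g+(-1)^{m-1}g(0)\,f$, as Lemma \ref{l:leibniz} predicts. On the other hand, $\partial$ sends the constant polynomial $1\in\cA_2$ to $y^{1-m}$. For $m\geq2$, it therefore does not preserve $\cA$, which is the reason for introducing $\cF$.

The same product formula shows that $\cD_2$ is the ideal of $\cA_2=\Q[x+y,(y-x)^2]$ generated by $(y-x)^{2\lfloor m/2\rfloor}$. By Theorem \ref{t:taut} and Lemma \ref{l:scalars}, the group $A^j(M_2^{\st})$ is one-dimensional for even $j$ with $0\le j<2\lfloor m/2\rfloor$, and zero otherwise. Hence
$$
\sum_k\Omega_{2,k}\,q^{k/2}=q^{2(1-m)}\sum_{0\leq r<\lfloor m/2\rfloor}q^{2r},
$$
in agreement with \cite[Sect.\ 10]{FR}.

\end{document}
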